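\documentclass[onecolumn]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}

\begin{document}
\title{Optimal Hashing for Shifts in Two and Three Dimensions\\
by a Local Dyadic Grand Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two parties whose copies of a random string differ by a unit shift can select
the same position of the string without communicating. If each reads $d$ bits,
the least probability of failure is $d^{-2}$ up to logarithmic factors. For
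two-dimensional arrays, the best known bound was $\tilde O(d^{-7/8})$, and
Boyle, Dinur, Gilboa, Ishai, Keller and Klein conjectured that
$\tilde O(d^{-1})$ is attainable. In this paper, we give a hash for
$k$-dimensional arrays of bits that fails with probability $O(d^{-2/k})$ for
$k\le3$, which is optimal up to a constant factor. In particular, the optimum in
two dimensions is $\Theta(1/d)$. For $k=4$ the hash is within a factor
$O((\log d)^{1/4})$ of optimal. For $k\ge5$ it achieves $O(d^{-1/(k-2)})$, and we
do not have a matching lower bound. The hash is a dyadic grand coupling of all
starting points, in which each party anchors the grids at roots of random
spanning forests.
\end{abstract}

\section{Introduction}

A \emph{locality-preserving hash for shifts} (LPHS) is a rule by which two
parties, holding differently shifted copies of one random array, select the same
entry after reading a small part of the array. Let $\omega$ be uniform on
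$\{0,1\}^{\Z_n^k}$, and let $(S_v\omega)(u):=\omega(u+v)$. The \emph{error} of a
function $h:\{0,1\}^{\Z_n^k}\to\Z_n^k$ is
\[
\max_{1\le i\le k}\PP\big(h(\omega)\ne e_i+h(S_{e_i}\omega)\big),
\]
where $e_1,\ldots,e_k$ are the unit vectors. We write $\delta_k(d,n)$ for the
least error of a function computed with at most $d$ adaptive queries. The notion
is due to Boyle, Dinur, Gilboa, Ishai, Keller and Klein \cite{bdgikk}. They
related it to the distributed discrete logarithm problem, which arises in the
homomorphic secret sharing scheme of Boyle, Gilboa and Ishai \cite{bgi}. For
$k=1$, the iterated random walks of Dinur, Keller and Klein \cite{dkk}, which
refine Pollard's kangaroo method \cite{pollard}, attain the optimal error
$O(d^{-2})$ when the entries are long words, and give $\tilde O(d^{-2})$ for bits
\cite{bdgikk}. Here $\tilde O$ hides logarithmic factors, and $n$ is assumed to
be large.

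The case $k\ge2$ is needed for the applications in \cite{bdgikk} to packed
homomorphic secret sharing and location-sensitive encryption, and it is less well
understood. A birthday argument gives a lower bound of order $d^{-2/k}$
\cite[Theorem 1.4]{bdgikk}. For $k=2$, the same paper gives algorithms with error
$\tilde O(d^{-4/5})$ and $\tilde O(d^{-7/8})$, and a heuristic algorithm that is
conjectured to achieve $\tilde O(d^{-1})$ \cite[Section 4.1]{bdgikk}. To our
knowledge, the exponent $7/8$ has not been improved since, and the optimal
exponent was not known for any $k\ge2$.

The simplest LPHS is Broder's MinHash \cite{broder}: read a cube around the
starting point, and select the site with the smallest word. It works in every
dimension and has error $\tilde O(d^{-1/k})$, roughly the square root of the
birthday bound. The loss comes from reading the whole cube. To reach the birthday
bound, a party must make do with about the square root of its volume.

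In this paper, we construct an LPHS, called the \emph{dyadic hash}, which shows
that for fixed $k$ and large enough $n$,
\begin{equation}
\delta_k(d,n)=
\begin{cases}
\Theta(d^{-2/k}) & \text{if }k\le3,\\
O\big(d^{-1/2}(\log d)^{1/4}\big) & \text{if }k=4,\\
O(d^{-1/(k-2)}) & \text{if }k\ge5.
\end{cases}\label{eq:main}
\end{equation}
For $k=2$ this proves that the rate conjectured in \cite{bdgikk} is attainable,
even without logarithmic factors. (Our algorithm differs from their heuristic
one, which we do not analyze.) For $k=1$ it removes the logarithmic factors from
the bound for bits. The condition on $n$ is given in Corollary \ref{cor:main}.

The sites $x+h(S_x\omega)$, for all starting points $x$, form a grand coupling in
which nearby points should coalesce. We take our main idea from the dyadic grand
coupling of Brownian motions of Li and Anantharam \cite{la}. At the end of each
stage of that coupling, all the processes lie on one uniformly shifted grid,
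whose mesh doubles from stage to stage. The probability that two processes are
still apart is their initial distance divided by the mesh (if this is below $1$),
so nothing is lost as the stages accumulate. Our parties cannot share such a
grid, since they do not know their own coordinates. Instead, each party anchors
its grid at a \emph{landmark}, a nearby site that the other party is likely to
find too. Section \ref{sec:dyadic} shows that a constant probability of finding
the same landmark is enough. Section \ref{sec:forest} finds landmarks using
Wilson's cycle popping \cite{wilson} and an intersection argument of Lyons, Peres
and Schramm \cite{lps}. Randomly shifted dyadic grids are also a standard tool in
geometric algorithms (e.g.\ \cite{arora}). Merging in stages of increasing scale
is the strategy of \cite{dkk}, and reducing the position of a landmark modulo a
fixed period is used in the mod-minimizer \cite{modmin}.

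It remains to ask whether \eqref{eq:main} can be improved for $k\ge4$. In Section
\ref{sec:lower} we recall the birthday bound, which limits any improvement, and
conjecture that it is not attainable for $k\ge5$.

\section{Dyadic Grand Coupling with Local Grids\label{sec:dyadic}}

Throughout, $C$ and $c$ are positive constants that depend only on $k$ and may
change between occurrences. We write $|\cdot|$ for the $\ell_\infty$ norm of a
vector, and $\log$ for $\log_2$. For $r\ge1$, let
\[
\lambda(r):=\begin{cases}r^{1-k/4}&\text{if }k\le3,\\
(\log 2r)^{1/4}&\text{if }k=4,\\ 1&\text{if }k\ge5,\end{cases}
\qquad
\begin{aligned}
Q(r)&:=r^{k-2}\lambda(r)^2,\\
W(r)&:=\max\{1,r^{k-4}\}\log^2(2r).
\end{aligned}
\]
In the three cases, $Q(r)$ equals $r^{k/2}$, $r^2\sqrt{\log2r}$ and $r^{k-2}$.
Note that $Q(r)/\sqrt r$ is nondecreasing and $Q(r)/r^k$ is nonincreasing.

We first work on $\Z^k$ and allow several bits at each site, while charging for
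every bit that is read.

\begin{defn}[Local map]
Let $\xi(v,a)$, for $v\in\Z^k$ and $1\le a\le w$, be independent fair bits. We
call $\xi(v,\cdot)$ the \emph{label} of $v$. A \emph{local map} with \emph{cost}
$d$, \emph{range} $\ell$ and \emph{width} $w$ is a random map $f:\Z^k\to\Z^k$ of
the form
\[
f(x)=x+\mathcal A\big(\xi(x+\cdot\,,\,\cdot)\big).
\]
Here $\mathcal A$ is a deterministic decision tree that reads at most $d$ bits,
all at sites of norm at most $\ell$, and outputs a vector of norm at most $\ell$.
\end{defn}

Whenever we compose local maps, each of them uses its own part of the labels. The
maps are then independent, and their costs, ranges and widths add up. The
following proposition, proved in Section \ref{sec:forest}, supplies the
landmarks.

\begin{prop}\label{prop:landmark}
There are constants $C_1>0$ and $c_1\in(0,1)$ such that for every power of two
$r\ge1$, there is a local map $f_r$ with cost at most $C_1Q(r)$, range at most
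$C_1r$ and width at most $C_1W(r)$, satisfying
\[
\PP\big(f_r(x)=f_r(y)\big)\ge c_1\qquad\text{whenever }|x-y|\le r.
\]
\end{prop}

Fix a power of two $A\ge1+2C_1$. For $m\ge1$, let
$F_{r,m}:=f_{A^{m-1}r}\circ\cdots\circ f_{Ar}\circ f_r$. If two points are within
distance $A^ir$, then their images under $f_{A^ir}$ are within distance
$A^{i+1}r$, and coincide with probability at least $c_1$. Points that coincide
remain equal under later maps. Hence
\begin{equation}
\PP\big(F_{r,m}(x)\ne F_{r,m}(y)\big)\le(1-c_1)^m
\qquad\text{whenever }|x-y|\le r.\label{eq:amplify}
\end{equation}
The map $F_{r,m}$ has cost at most $CA^{km}Q(r)$, range at most $CA^mr$ and width
at most $CmW(A^mr)$.

Used directly as a hash, $F_{1,m}$ only guarantees error $R^{-\gamma}$ at cost
$O(Q(R))$, for some small $\gamma>0$. The trouble is that the parties which fail
to merge are driven far apart. In the construction below, a party does not move
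to its landmark. It only uses the landmark to position a much finer grid.

\begin{defn}[Dyadic hash]\label{def:dyadic}
Let $R=2^J$ with $J\ge1$. For $j=1,\ldots,J$, let
\[
\epsilon_j:=\frac{1}{8k(J-j+1)^2},
\]
let $m_j$ be the least integer with $(1-c_1)^{m_j}\le\epsilon_j$, and let
$F_j:=F_{2^j,m_j}$. Let $U_j(z)$ be a uniform element of $\{0,\ldots,2^j-1\}^k$,
given by $kj$ bits of the label of $z$. All the $F_j$ and $U_j$ use disjoint
parts of the labels. Define
\[
\phi_j(x):=u+2^j\left\lfloor 2^{-j}(x-u)\right\rfloor,
\qquad\text{where }u:=F_j(x)+U_j(F_j(x)),
\]
with the floor taken coordinatewise. The \emph{dyadic hash} is
$H:=\phi_J\circ\cdots\circ\phi_1$.
\end{defn}

Translating the labels and $x$ by a vector translates $u$ and $\phi_j(x)$ by the
same vector, so $\phi_j$ and $H$ are local maps. Moreover, whatever the landmark
$F_j(x)$ is,
\begin{equation}
x-\phi_j(x)\in\{0,\ldots,2^j-1\}^k.\label{eq:move}
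\end{equation}
The cost and the error of $H$ are as follows.

\begin{thm}\label{thm:dyadic}
The dyadic hash has cost at most $CQ(R)$, range at most $CR$ and width at most
$CW(R)\log^2(2R)$. For all $x,y\in\Z^k$,
\[
\PP\big(H(x)\ne H(y)\big)\le\frac{2\|x-y\|_1}{R}.
\]
\end{thm}

Passing from labels to single bits gives \eqref{eq:main}.

\begin{cor}\label{cor:main}
The following hold for all $d\ge2$.
\begin{enumerate}
\item If $k\le3$ and $n\ge Cd^{2/k}\log^4d$, then
\[
c\,d^{-2/k}\le\delta_k(d,n)\le C\,d^{-2/k}.
\]
\item If $k=4$ and $n\ge Cd^{1/2}\log^4d$, then
\[
c\,d^{-1/2}\le\delta_4(d,n)\le C\,d^{-1/2}(\log d)^{1/4}.
\]
\item If $k\ge5$ and $n\ge Cd$, then
\[
c\,d^{-2/k}\le\delta_k(d,n)\le C\,d^{-1/(k-2)}.
\]
\end{enumerate}
\end{cor}

We begin with the theorem.

\begin{proof}[Proof of Theorem \ref{thm:dyadic}]
Write $i:=J-j+1$. We have $m_j\le C\log(2i)$, and so $A^{m_j}\le Ci^C$. The cost
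of $\phi_j$ is therefore at most
\[
Ci^CQ(2^j)+kj\le Ci^C2^{-i/2}Q(R),
\]
and its range is at most $Ci^C2^{-i}R$. Summing over $i\ge1$ bounds the cost and
the range of $H$. Since $2^jA^{m_j}\le CR$, each of the $J$ maps $\phi_j$ has
width at most $C\log(2J)W(R)$, which bounds the width of $H$.

For the error, a union bound along a lattice path reduces the claim to the case
$\|x-y\|_1=1$. Let $x_j$ and $y_j$ be the images of $x$ and $y$ under
$\phi_j\circ\cdots\circ\phi_1$, with $x_0=x$ and $y_0=y$. Let
$D_j:=\|x_j-y_j\|_1$. By \eqref{eq:move}, we always have
\begin{equation}
|x_{j-1}-y_{j-1}|\le1+\sum_{l=1}^{j-1}(2^l-1)\le2^j.\label{eq:close}
\end{equation}
We show that
\[
\Phi_j:=\max\{D_j,2^j\}\,\mathbf 1\{D_j>0\}
\]
is almost a supermartingale. Condition on $\phi_1,\ldots,\phi_{j-1}$. If
$D_{j-1}=0$, then $\Phi_j=0$. Otherwise, condition on $F_j$ as well, and
distinguish two cases.

Suppose that $F_j(x_{j-1})=F_j(y_{j-1})$. Then both points are rounded with the
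same $u$, which is uniform modulo $2^j$. Thus $D_j$ is a multiple of $2^j$, and
$\Phi_j=D_j$. For integers $a\le a'$ and an integer $t$ that is uniform modulo
$2^j$, the difference
$2^j\lfloor2^{-j}(a'-t)\rfloor-2^j\lfloor2^{-j}(a-t)\rfloor$ is nonnegative and
has mean $a'-a$. Applying this to each coordinate, the conditional mean of
$\Phi_j$ is exactly $D_{j-1}$.

Suppose that $F_j(x_{j-1})\ne F_j(y_{j-1})$. By \eqref{eq:amplify} and
\eqref{eq:close}, this case has probability at most $\epsilon_j$. By
\eqref{eq:move}, we have $\Phi_j\le D_{j-1}+k2^j$.

Combining the two cases,
\begin{align*}
\EE[\Phi_j\mid\phi_1,\ldots,\phi_{j-1}]
&\le D_{j-1}+k2^j\epsilon_j\mathbf 1\{D_{j-1}>0\}\\
&\le(1+2k\epsilon_j)\Phi_{j-1}.
\end{align*}
Since $\Phi_0=1$, we obtain
\[
R\,\PP(D_J>0)\le\EE[\Phi_J]\le\exp\Big(2k\sum_{j=1}^J\epsilon_j\Big)
\le e^{\pi^2/24}<2.\qedhere
\]
\end{proof}

The corollary follows by storing the bits of a label far apart from each other.

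\begin{proof}[Proof of Corollary \ref{cor:main}]
The lower bounds are given by Theorem \ref{thm:lower}. For the upper bounds, we
may assume that $d$ is larger than a constant. Let $R$ be the largest power of
two for which the bound on the cost in Theorem \ref{thm:dyadic} is at most $d$.
In the three cases, $R$ is within constant factors of $d^{2/k}$,
$d^{1/2}(\log d)^{-1/4}$ and $d^{1/(k-2)}$.

Let $\ell$ and $w$ be the range and the width of $H$, and let $M:=2\ell+2$. Run
$H$ on the labels
\[
\xi(v,a):=\omega\big((v+(a-1)Me_1)\bmod n\big),
\]
and let $h(\omega):=H(0)\bmod n$. This takes at most $d$ queries. Shifting
$\omega$ shifts $\xi$, so $e_i+h(S_{e_i}\omega)=H(e_i)\bmod n$.

The values $H(0)$ and $H(e_i)$ depend only on the labels in
$\{-\ell,\ldots,\ell+1\}^k$, a cube with $M$ sites on each side. If $n\ge wM$,
then the bits of these labels are distinct entries of $\omega$, and so they are
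independent. The error of $h$ is then at most $2/R$ by Theorem \ref{thm:dyadic}.
Finally, $wM\le CR^{\max\{1,k-3\}}\log^4(2R)$, so the assumption on $n$ gives
$n\ge wM$ in each case.
\end{proof}

\section{Landmarks from Random Spanning Forests\label{sec:forest}}

In this section, we prove Proposition \ref{prop:landmark}. If the label of the
current site dictates the next step of a walk, then two walks that meet stay
together. Such a walk, however, is trapped in a cycle as soon as it revisits a
site. We therefore give each site a stack of instructions, as in Wilson's
algorithm \cite{wilson}. The landmarks will be roots of the resulting random
rooted forest (see \cite{ag} for such forests on finite graphs).

Fix a power of two $r$. Let $b:=\lceil\lambda(r)^{1/4}\rceil$ and $L:=b^4$, so
that $\lambda(r)\le L\le16\lambda(r)$. Let $\nu:=\lceil\log(10k)\rceil$. Form a
list of $2^\nu$ vectors, consisting of the $10k$ vectors
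\[
\pm b^je_i\qquad(0\le j\le4,\ 1\le i\le k)
\]
and equally many further copies of $e_1$ and $-e_1$. Let $\mu$ be the law of a
uniform entry of the list. Having only a bounded number of possible steps, as in
Teske's walks for discrete logarithms \cite{teske}, is what avoids a logarithmic
loss in the number of bits read.

Let $T\ge2$ be a power of two. An \emph{instruction} says ``stop'' with
probability $1/T$, and otherwise gives a step with law $\mu$. We store it in
$\log T+\nu$ bits. It says ``stop'' if the first $\log T$ bits are all zero, and
otherwise the last $\nu$ bits select the step. Scanning the first part only until
a nonzero bit appears, we read at most $\nu+2$ bits on average.

Give each site an infinite stack of independent instructions. The \emph{walk from
$u$} starts at $u$, and on its $t$th visit to a site it follows the $t$th
instruction of that site. The site where it stops is the \emph{root} $\rho(u)$.
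Every walk starts with full stacks, so $\rho(u)$ is a function of $u$ and the
stacks alone.

A single walk is a \emph{killed random walk}: it has independent steps with law
$\mu$, and the number $\tau$ of instructions that it uses is geometric, with
$\EE[\tau]=T$ and $\EE[\tau^2]\le2T^2$. Let $G(z)$ be the expected number of
visits to $z$ by the walk from $0$. Then $G(z)=G(-z)$, $\sum_zG(z)=T$ and
$\PP(\rho(0)=z)=G(z)/T$.

For a finite path $X$, let $\mathrm{LE}(X)$ be the path obtained by erasing loops
in the order in which they close. We need two facts, which are proved in
Appendices \ref{sec:pop} and \ref{sec:bubble}.

\begin{lem}\label{lem:pop}
For any sites $u_1,\ldots,u_l$, the roots $\rho(u_1),\ldots,\rho(u_l)$ have the
same joint law as in the following procedure. Start with an empty forest. For
$i=1,\ldots,l$, run an independent killed random walk from $u_i$ until it visits
the forest or stops, and add its loop erasure to the forest. If it visits the
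forest, then $u_i$ inherits the root of the site that it hits. Otherwise the root
of $u_i$ is the site where it stops.
\end{lem}

\begin{lem}\label{lem:bubble}
There is a constant $B\ge1$, depending only on $k$, such that $\sum_zG(z)^2\le B$
whenever $2\le T\le r^2/\lambda(r)^2$.
\end{lem}

We now fix the parameters. Let $\alpha:=4^{-2k-4}/B$, and let $T$ be the largest
power of two not exceeding $\alpha r^2/(16L^2)$. Then
$T\ge cr^2/\lambda(r)^2\ge c\sqrt r$, so $T\ge2$ once $r$ is at least some
constant power of two $r_0$. We assume $r\ge r_0$, and take $f_r:=f_{r_0}$ for
smaller $r$. Let
\[
\Lambda:=\{-4r,\ldots,4r-1\}^k,\qquad V:=(8r)^k,\qquad p:=\frac{T^2}{V},\qquad
N:=\left\lfloor\frac{\alpha}{16p}\right\rfloor.
\]
Since $r^4/\lambda(r)^4\le r^k$, we have $p\le\alpha/16$. Hence $N\ge1$, and
\begin{equation}
\frac{\alpha}{32}\le Np\le\frac{\alpha}{16},\qquad NT\le CQ(r),\qquad
N\le Cr^{k-4}\lambda(r)^4.\label{eq:params}
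\end{equation}
A killed random walk $X$, frozen when it stops, is a martingale whose steps have
Euclidean length at most $L$. Kolmogorov's maximal inequality gives, for any
$\kappa>0$,
\begin{equation}
\PP\Big(\max_t|X_t-X_0|>\kappa r\Big)\le\frac{L^2T}{\kappa^2r^2}
\le\frac1{2\kappa^2}.\label{eq:kolm}
\end{equation}

\begin{defn}[Landmark map]\label{def:landmark}
Let $K$ be a large constant, to be chosen below. The label of each site holds
three independent items: its stack, a list of $N$ independent uniform elements of
$\Lambda$ (its \emph{offsets}), and $\lceil\log4N\rceil$ further bits. The site
is \emph{marked} if these further bits are all zero.

To compute $f_r(x)$, run the walk from $x+u$ for each of the $N$ offsets $u$ of
$x$. Abandon a walk if it is about to move farther than $Kr$ from its start, to
read more than $KT$ bits, or to use more than $K\log(2r)$ instructions of one
stack. Let $\mathcal R_x$ be the set of roots of the walks that are not
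abandoned. If exactly one site of $\mathcal R_x$ is marked, let $f_r(x)$ be that
site. Otherwise let $f_r(x):=x$.
\end{defn}

Only the top $K\log(2r)$ instructions of each stack are used, so $f_r$ is a local
map. Its range is at most $(K+4)r$. By \eqref{eq:params} and $\log(2r)\le CT$,
its cost is at most
\[
N\big(k\log(8r)+KT+\log(8N)\big)\le CNT\le CQ(r),
\]
and its width is at most $C\log^2(2r)+CN\log(2r)\le CW(r)$. To bound its
probability of success, we estimate how often two or three walks have the same
root.

\begin{lem}\label{lem:points}
Let $|x-y|\le r$. Let $u$ be uniform on $x+\Lambda$, $u'$ on $y+\Lambda$, and
$u''$ on any translate of $\Lambda$, independently of each other and of the
stacks. Then
\[
\PP\big(\rho(u)=\rho(u')\big)\ge\alpha p,\qquad
\PP\big(\rho(u)=\rho(u')=\rho(u'')\big)\le4p^2.
\]
\end{lem}

\begin{proof}
Let $X,Y,Z$ be independent killed random walks from $u,u',u''$, which use
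$\tau_X,\tau_Y,\tau_Z$ instructions. Let $g(z)$ and $g'(z)$ be the expected
numbers of visits to $z$ by $X$ and $Y$, averaged over the starting points. Then
\[
g(z)=\frac1V\sum_{v\in\Lambda}G(z-x-v)\le\frac TV,\qquad\sum_zg(z)=T,
\]
and the same bounds hold for $Y$ and $Z$. Taking $\kappa=1$ in \eqref{eq:kolm}
gives $\sum_{|v|\le r}G(v)\ge T/2$. If $|z-x|\le r$, then the sums defining
$g(z)$ and $g'(z)$ both contain all these terms, and so $g(z),g'(z)\ge T/(2V)$.

Let $I$ be the number of pairs $(s,t)$ with $X_s=Y_t$. (This notation includes
the condition that the walks last until these times.) Then
\begin{equation}
\EE[I]=\sum_zg(z)g'(z)\ge(2r)^k\frac{T^2}{4V^2}=4^{-k-1}p.\label{eq:first}
\end{equation}
By the Markov property, the expected number of pairs $(s,s')$ with $X_s=z$ and
$X_{s'}=z'$ is at most $(g(z)+g(z'))G(z-z')$, and likewise for $Y$. Using
$g'\le T/V$ and Lemma \ref{lem:bubble},
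\begin{align}
\EE[I^2]&\le\sum_{z,z'}\big(g(z)+g(z')\big)\big(g'(z)+g'(z')\big)G(z-z')^2
\nonumber\\
&\le\frac{2T}{V}\cdot2TB=4Bp.\label{eq:second}
\end{align}

By Lemma \ref{lem:pop}, $\PP(\rho(u)=\rho(u'))$ is the probability that $Y$
visits $\mathrm{LE}(X)$. We bound it by the argument of \cite{lps}. For a pair
$(s,t)$ with $X_s=Y_t$, write
$\mathrm{LE}(X_0,\ldots,X_s)=(\gamma_0,\ldots,\gamma_l)$, so that $\gamma_l=X_s$.
Let $a$ be the least index such that $\gamma_a\in\{X_s,X_{s+1},\ldots\}$, and let
$a'$ be the least index such that $\gamma_{a'}\in\{Y_t,Y_{t+1},\ldots\}$. Call
the pair \emph{good} if $a'\le a$.

Given $X_0,\ldots,X_s$ and $Y_0,\ldots,Y_t$, the two continuations are
independent and identically distributed. So the pair is good with conditional
probability at least $1/2$. Also, $X$ never returns to
$\gamma_0,\ldots,\gamma_{a-1}$ after time $s$, so $(\gamma_0,\ldots,\gamma_a)$ is
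an initial segment of $\mathrm{LE}(X)$. Thus for a good pair, $Y$ visits the site
$\gamma_{a'}$ of $\mathrm{LE}(X)$. Let $I^*\le I$ be the number of good pairs. We
have
\[
\PP\big(\rho(u)=\rho(u')\big)\ge\PP(I^*>0)
\stackrel{(a)}{\ge}\frac{(\EE[I]/2)^2}{\EE[I^2]}
\stackrel{(b)}{\ge}\frac{4^{-2k-4}}{B}\,p=\alpha p,
\]
where (a) is the Cauchy--Schwarz inequality together with $\EE[I^*]\ge\EE[I]/2$,
and (b) uses \eqref{eq:first} and \eqref{eq:second}.

In the procedure of Lemma \ref{lem:pop}, the three roots can be equal only if
$I\ge1$ and $Z$ visits a site of $X$ or $Y$. Given $X$ and $Y$, the latter has
probability at most $(\tau_X+\tau_Y)T/V$. Moreover,
$\EE[I\mid X]\le\tau_XT/V$ and $\EE[I\mid Y]\le\tau_YT/V$. Therefore
\begin{align*}
\PP\big(\rho(u)=\rho(u')=\rho(u'')\big)
&\le\frac TV\,\EE[(\tau_X+\tau_Y)I]\\
&\le\frac{T^2}{V^2}\,\EE[\tau_X^2+\tau_Y^2]\le4p^2.\qedhere
\end{align*}
\end{proof}

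\begin{proof}[Proof of Proposition \ref{prop:landmark}]
We may assume $x\ne y$, so that the offsets of $x$ and $y$ are independent. For
now, let no walk be abandoned. Let $n_z$ and $n'_z$ be the numbers of walks with
root $z$ among the $N$ walks run for $x$ and for $y$, respectively. For
nonnegative integers $n_z,n'_z$,
\[
\mathbf 1\{n_z\ge1,\,n'_z\ge1\}\ge n_zn'_z-n_z(n_z-1)n'_z-n_zn'_z(n'_z-1),
\]
since the right side equals $n_zn'_z(3-n_z-n'_z)$. Sum over $z$ and take
expectations. By Lemma \ref{lem:points} and \eqref{eq:params}, the expected
number of common roots is at least
\begin{equation}
N^2\alpha p-8N^3p^2=N\cdot Np\,(\alpha-8Np)\ge\frac{\alpha^2N}{64}.
\label{eq:common}
\end{equation}

Next, we bound the probability that a given walk is abandoned. By
\eqref{eq:kolm}, it moves too far with probability at most $1/(2K^2)$. By Wald's
identity and Markov's inequality, it reads too many bits with probability at most
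$(\nu+2)/K$. It visits at most $T$ distinct sites on average, and after each
visit it returns to that site with probability $1-1/G(0)\le1-1/\sqrt B$. Hence,
for an integer $K\ge2\sqrt B$, it uses too many instructions of some stack with
probability at most
\[
T\exp\big(-K\log(2r)/\sqrt B\big)\le\exp(-K/\sqrt B),
\]
where we used $T\le r^2$. Choose $K$ so that the sum of the three bounds is at
most $\alpha^2/256$. Each of the $2N$ walks removes at most one common root if it
is abandoned, so \eqref{eq:common} gives
\[
\EE\big[\#(\mathcal R_x\cap\mathcal R_y)\big]\ge\frac{\alpha^2N}{128}.
\]

The marks are independent of $\mathcal R_x$ and $\mathcal R_y$, and each site is
marked with a probability $q\in(1/(8N),1/(4N)]$. If $\mathcal R_x\cup\mathcal R_y$
has exactly one marked site, and this site lies in
$\mathcal R_x\cap\mathcal R_y$, then $f_r(x)=f_r(y)$. The union has at most $2N$
sites, and $(1-q)^{2N}\ge1/2$. We conclude that
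\[
\PP\big(f_r(x)=f_r(y)\big)\ge\frac q2\,
\EE\big[\#(\mathcal R_x\cap\mathcal R_y)\big]\ge\frac{\alpha^2}{2048}.\qedhere
\]
\end{proof}

\section{Nonexistence of a Hash Beating the Birthday Bound\label{sec:lower}}

In this section, we recall the lower bound of \cite[Theorem 1.4]{bdgikk}. It is
not new, and we include a proof to make the constant and the condition on $n$
explicit. The proof applies to independent, identically distributed entries from
any alphabet, so longer words would not improve the rates for $k\le3$.

\begin{thm}\label{thm:lower}
If $d\ge1$ and $n\ge(2d)^{2/k}$, then
\[
\delta_k(d,n)\ge\frac{1}{2k}(2d)^{-2/k}.
\]
\end{thm}

\begin{proof}
Let $h$ make at most $d$ queries and have error $\delta$. Let
$\ell:=\lceil(2d)^{2/k}\rceil\le n$, and let $v$ be uniform on
$\{0,\ldots,\ell-1\}^k$. Let $\omega',\omega''$ be uniform arrays, independent of
each other and of $v$, on which $h$ queries the sets $E'$ and $E''$. Define
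$\omega(u):=\omega'(u)$ for $u\in E'$, and $\omega(u):=\omega''(u-v)$ otherwise.

Then $\omega$ is uniform and independent of $v$, and $h(\omega)=h(\omega')$. If
$E'$ and $E''+v$ are disjoint, then also $h(S_v\omega)=h(\omega'')$. Hence
\begin{align*}
\PP\big(h(\omega)=v+h(S_v\omega)\big)
&\le\PP(v\in E'-E'')+\PP\big(v=h(\omega')-h(\omega'')\big)\\
&\le\frac{d^2+1}{\ell^k}\le\frac12.
\end{align*}
On the other hand, a union bound along a lattice path from $0$ to $v$ shows that
the complementary event has probability at most $k(\ell-1)\delta$. Since
$\ell-1\le(2d)^{2/k}$, the claim follows.
\end{proof}

For $k\ge5$, the two bounds in Corollary \ref{cor:main} have different exponents.
We expect the upper bound to be the correct one.

\begin{conjecture}\label{conj:high}
For every $k\ge5$ and $\epsilon>0$, we have
$\delta_k(d,n)\ge d^{-1/(k-2)-\epsilon}$ for all sufficiently large $d$ and all
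$n\ge d$.
\end{conjecture}

Our only evidence is heuristic. A walk that can merge with others has to forget
where it started, and such a walk should leave a cube of side $r$ after $O(r^2)$
steps. The birthday bound calls for $r^{k/2}$ steps inside the cube, which is too
many when $k>4$. The threshold agrees with Pemantle's theorem that the uniform
spanning forest of $\Z^k$ is connected exactly when $k\le4$ \cite{pemantle}.

\section{Conclusions and Discussion}

We have determined the least error of an LPHS on arrays of bits, up to a constant
factor in dimensions one, two and three, and up to a factor $O((\log d)^{1/4})$
in dimension four. The exponent for $k\ge5$ remains open. Section
\ref{sec:dyadic} uses the landmarks only through Proposition \ref{prop:landmark}.
To improve the upper bound, it would therefore suffice to find a cheaper local
map of range $O(r)$ that merges points at distance $r$ with constant probability.

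The hash also gives a multidimensional distributed discrete logarithm protocol.
Let $g,g_1,\ldots,g_k$ be elements of an abelian group, and let $\omega(v)$ be
the value of a shared random Boolean function at $g\,g_1^{v_1}\cdots g_k^{v_k}$.
Assume that these elements are distinct within every cube of side $wM$, with $w$
and $M$ as in the proof of Corollary \ref{cor:main}. Then parties holding $g$ and
$g\,g_1^{v_1}\cdots g_k^{v_k}$ compute two vectors whose difference is $v$,
except with probability at most $2\|v\|_1/R$. We have not tried to optimize the
constants, and each walk keeps a table of visit counts. It would be useful for
this application to reach the same error with small constants and
polylogarithmic memory.

\appendix

\section{Proof of Lemma \ref{lem:pop}\label{sec:pop}}

We use the following theorem of Wilson \cite{wilson} (see also
\cite[Section 4.1]{lp}). Consider a finite set of vertices and a sink, where each
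vertex other than the sink has an infinite stack of arrows. If the top arrows
contain a directed cycle, we may \emph{pop} the cycle by removing its arrows. If
some order of popping terminates, then every order terminates, and the final top
arrows do not depend on the order.

Regard each instruction as an arrow, with ``stop'' pointing to the sink. The walk
from $u$ is the same as following the top arrows from $u$ and popping each cycle
as it closes. When the walk stops, the top arrows lead from $u$, along its loop
erasure, to $\rho(u)$ and then to the sink. These arrows cannot lie on a cycle,
so no later popping removes them.

Now consider a \emph{sequential run} on the same stacks. We follow and pop arrows
from $u_1,\ldots,u_l$ in turn, without restoring the stacks, and end each walk
when it visits an earlier loop-erased path or stops. At a site outside the
earlier paths, every instruction examined so far has been popped. So each step
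uses a fresh instruction, and the sequential run has the law of the procedure in
the lemma.

Almost surely, the $l$ separate walks and the sequential run together visit a
finite set $\Gamma$ of sites. Redirect to the sink all arrows that leave
$\Gamma$, which changes none of these runs. Almost surely every stack contains a
``stop'', which is never popped, so popping on $\Gamma$ terminates. The separate
walk from $u_i$ and the sequential run can each be continued to a complete
popping. By Wilson's theorem, both give $u_i$ the same path to the sink, and
hence the same root.\qed

\section{Proof of Lemma \ref{lem:bubble}\label{sec:bubble}}

Let $\|t\|$ be the distance from $t$ to the nearest integer. For
$\theta\in(\mathbb R/\Z)^k$, let
\[
\hat\mu(\theta):=\sum_z\mu(z)\cos(2\pi\theta\cdot z),\qquad
\sigma(\theta):=\max_{1\le i\le k,\ 0\le j\le4}\|b^j\theta_i\|.
\]
Since $\mu(b^je_i)\ge1/(20k)$ and $1-\cos2\pi t\ge8\|t\|^2$, we have
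$1-\hat\mu\ge c\sigma^2$. As $G=\sum_{t\ge0}(1-1/T)^t\mu^{*t}$ and $T\ge2$,
Parseval's identity gives
\begin{equation}
\sum_zG(z)^2=\int\frac{\mathrm d\theta}
{\big(1/T+(1-1/T)(1-\hat\mu(\theta))\big)^2}
\le C\int\frac{\mathrm d\theta}{\max\{1/T,\sigma(\theta)^2\}^2}.
\label{eq:parseval}
\end{equation}

Fix $0<\epsilon\le1/2$. The set $\{t\in\mathbb R/\Z:\|b^jt\|\le\epsilon\}$
consists of the arcs of length $2\epsilon b^{-j}$ centered at the multiples of
$b^{-j}$, which we call arcs of level $j$. There is one arc of level $0$, and
each arc of level $j$ meets at most $2(\epsilon b+\epsilon)+1\le2\epsilon b+2$
arcs of level $j+1$. So the set of $t$ with $\|b^jt\|\le\epsilon$ for all
$0\le j\le4$ is covered by at most $(2\epsilon b+2)^4$ arcs of level $4$. Its
measure is at most
\[
32\epsilon(\epsilon+1/b)^4\le256(\epsilon^5+\epsilon/L).
\]
Taking the product over the coordinates, the set $\{\sigma\le\epsilon\}$ has
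measure at most $C(\epsilon^{5k}+\epsilon^kL^{-k})$.

Let $l_0\ge1$ be the least integer with $2^{l_0}\ge\sqrt T$. Split the last
integral in \eqref{eq:parseval} into the sets $\{2^{-l-1}<\sigma\le2^{-l}\}$ for
$1\le l<l_0$, and $\{\sigma\le2^{-l_0}\}$. This gives
\[
\sum_zG(z)^2\le C\sum_{l=1}^{l_0}2^{4l}\big(2^{-5kl}+2^{-kl}L^{-k}\big)
\le C+\frac{C}{\lambda(r)^k}\sum_{l=1}^{l_0}2^{(4-k)l}.
\]
It remains to check that the last sum is at most $C\lambda(r)^k$. If $k\le3$,
then $T\le r^{k/2}$, and the sum is at most
$CT^{(4-k)/2}\le Cr^{k(4-k)/4}=C\lambda(r)^k$. If $k=4$, it equals
$l_0\le\log(2r)=\lambda(r)^4$. If $k\ge5$, it is at most $1$.\qed

\end{document}
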